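\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\check{H}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Embedding and isomorphism of Hilbert C$^*$-modules over a finite dimensional space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for one countably generated Hilbert $C_0(X)$-module to embed in another when $\dim X\le d$. It is enough to have a fibrewise isometry that is continuous on each of the sets where the fibre dimensions stay in an interval of length less than $d/2$. No gap between the dimensions is assumed, and the length is optimal for every $d\neq 1,3$. The corresponding result for isomorphism proves a conjecture of Dupr\'e on infinite dimensional fibres. For $\dim X\le 4$ we deduce a cohomological criterion for embedding and a complete classification. We also determine exactly which pairs of modules satisfy the conclusion of the embedding theorem of Robert and Tikuisis.
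\end{abstract}

\maketitle

\section{Introduction}

A countably generated Hilbert module over $C_0(X)$ may be thought of as a vector bundle over $X$ whose fibres are allowed to jump in dimension and to be infinite dimensional. Such objects were studied by Dixmier and Douady \cite{DD} and by Dupr\'e \cite{DupreInf,DupreII}, and the embeddings between them govern the Cuntz semigroup of $C_0(X)$ \cite{CEI}.

Let $M$ and $N$ be two such modules, and write $m(x)=\dim M_x$ and $n(x)=\dim N_x$. Strengthening a Cuntz comparison theorem of Toms \cite{Toms}, Robert and Tikuisis \cite[Theorem 3.2]{RT} proved that if $X$ is finite dimensional and
\begin{equation}\label{gap}
n\ \ge\ m+\frac{\dim X-1}{2}
\end{equation}
outside a closed set $Y$, then every embedding of $M|_Y$ in $N|_Y$ extends to an embedding of $M$ in $N$. The lower bounds for the radius of comparison found since then by Elliott and Niu \cite{EN} and by Phillips \cite{Phillips} show that, for any given compact $X$, the constant in \eqref{gap} can be lowered by at most a bounded amount. When \eqref{gap} fails, one therefore has to look at more than dimensions. By \cite[Theorem 4.4]{RT}, it is enough to look at the vector bundles obtained by restricting to the strata
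\[
R_{ij}=\{x\mid m(x)=i,\ n(x)=j\},
\]
provided that $\dim X\le 3$ or that $m$ and $n$ jump only by steps of at least $\dim X/2$ (see also \cite{DupreII}, and \cite[Proposition 5.4]{BL} for dimension one). Without these provisos the strata do not suffice, even for $X=S^4$ \cite[Example 6.2]{RT}.

In this paper we remove all of these restrictions on $m$ and $n$, in every finite dimension. For $\dim X\le d$, define the \emph{windows} of the pair $(M,N)$ by
\begin{equation}\label{windows}
W_i=\Big\{x\in X\ \Big|\ m(x)\ge i,\ \ n(x)<i+\frac d2\Big\},\qquad i=1,2,\dots.
\end{equation}
Theorem \ref{embedding} states that \emph{$M$ embeds in $N$ if and only if there is a family of isometries $\phi_x\colon M_x\to N_x$, $x\in\bigcup_iW_i$, whose restriction to each window is continuous.} The family need not be continuous on the union of the windows. As in \cite{RT}, the embedding may be prescribed on a closed set. The theorem contains both the embedding theorem and the large gaps theorem of \cite{RT}.

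In Theorem \ref{isomorphism} we prove the same criterion for isomorphism, and in Theorem \ref{realization} we show that all data on the windows are attained by modules. Windows do not meet the set where the fibres are infinite dimensional. It follows that a module over a finite dimensional space is determined by its restriction to the set where its fibres are finite dimensional. This is Dupr\'e's conjecture \cite[Conjecture 1]{DupreInf}, in the form given in the introduction of \cite{RT}. It was proved in \cite[Section 6.3]{RT} when the set of infinite dimensional fibres is open.

For large $d$ our criterion is a reduction and not a computation, since the problem includes the embedding problem for arbitrary vector bundles. For $\dim X\le4$, the first case not covered by \cite{RT}, we carry out the computation. Besides first Chern classes on the strata, there is exactly one further obstruction. It lies in the fourth cohomology of a space obtained by gluing the windows together. This decides embedding (Theorem \ref{four-embedding}) and classifies all countably generated modules (Theorem \ref{four-classification}).

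We also find the exact hypothesis that should replace \eqref{gap}. By Theorem \ref{exact}, all embeddings over closed sets extend if and only if $m\le n$ and $\dim R_{ij}\le 2(j-i)+1$ for $1\le i\le j<\infty$.

The paper is arranged as follows. Section \ref{prelim} recalls the rank-ordered families of \cite{RT} and adds a uniqueness lemma for them, which is the main new tool. Embedding is treated in Section \ref{sec-embedding}, isomorphism in Section \ref{sec-iso}, and spaces of dimension at most four in Section \ref{sec-four}. The examples in Section \ref{remarks} show that the windows cannot be narrowed, and cannot be treated independently of each other.

\section{Preliminary definitions and results}\label{prelim}

\subsection{Modules and fields}
The letters $X$ and $Z$ denote locally compact Hausdorff spaces. A countably generated module vanishes outside a $\sigma$-compact open set, so we lose nothing by assuming throughout that $X$ and $Z$ are $\sigma$-compact. By the dimension of a locally compact space we mean the supremum of the covering dimensions of its compact subsets. For $\sigma$-compact spaces this is the covering dimension. Cohomology is \v Cech cohomology with integer coefficients.

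Let $H=\ell_2(\mathbb N)$ and let $\K$ be the algebra of compact operators on $H$. A \emph{field} $N$ over a space is a lower semicontinuous family of closed subspaces $N_x\subseteq H$; that is, $\{x\mid N_x\cap O\ne\varnothing\}$ is open for every open $O\subseteq H$. A \emph{section} is a continuous $H$-valued map $\xi$ with $\xi(x)\in N_x$. We regard $\K(N_x)$ as a subalgebra of $\K$. A \emph{unitary of $N$} is a norm continuous unitary-valued map $u$ with $u(x)-1\in\K(N_x)$.

Every countably generated Hilbert $C_0(X)$-module is isomorphic to a closed submodule $M$ of $C_0(X,H)$. Such a submodule consists of the sections vanishing at infinity of the field $M_x=\overline{a(x)H}$, for some $a\in C_0(X,\K)^+$ \cite[Section 2.1]{RT}. From now on, ``module'' means a module of this form. We keep the notation $m$, $n$, $R_{ij}$ of the introduction. The sets $\{m\ge i\}$ are open and $\sigma$-compact. Hence the windows, and the strata with finite indices, are locally compact and $\sigma$-compact.

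A family of isometries $\phi_x\colon M_x\to N_x$ is \emph{continuous} if it takes local sections to local sections. It is enough to check this on a set of sections whose values span a dense subspace of every fibre. The embeddings of Hilbert modules $M\to N$ are exactly the continuous families of isometries over $X$.

An \emph{embedding} of a continuous projection $p\colon Z\to\K$ in a field $N$ is a continuous map $v\colon Z\to\K$ with $v^*v=p$ and $v(x)H\subseteq N_x$. For instance, if $p$ has range in $M$ and $\phi\colon M\to N$ is continuous, then $\phi p$ is an embedding of $p$.

By Michael's theorem \cite[Theorem 3.2$''$]{MichaelI}, for a lower semicontinuous family of nonempty closed convex subsets of a Banach space, continuous selections extend from closed subsets of $Z$ to $Z$. This applies to $N_x$, and hence to $\K(N_x)$, to its closed balls, and to $\{t\in\K\mid tH\subseteq N_x\}$. In particular,
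\begin{equation}\label{nbhd}
\text{an embedding of $p$ in $N$ over a closed set extends to a neighbourhood.}
\end{equation}
Indeed, extend it to a continuous $t=tp$ with range in $N$, and take the polar part of $t$ on the open set where $t$ is injective on the range of $p$.

\subsection{Flags}
The following is a finite, closed version of the rank-ordered families of \cite[Definition 2.2]{RT}.

\begin{defn}
A flag of height $k$ over $Z$ consists of closed sets $A_0=Z,A_1,\dots,A_k$ and continuous rank $i$ projections $p_i\colon A_i\to\K$ such that $p_i\le p_j$ on $A_i\cap A_j$ for $i\le j$. An embedding of the flag in a field $N$ consists of embeddings $v_i$ of $p_i$ in $N|_{A_i}$ that are compatible, in the sense that $v_jp_i=v_i$ on $A_i\cap A_j$ for $i\le j$.
\end{defn}

\begin{lemma}[cf.\ {\cite[Section 2]{RT}}]\label{exhaustion}
Let $M$ be a module and put $O_i=\{m\ge i\}$. There are sets $A_i\subseteq O_i$ and projections $p_i$ on $A_i$, with range in $M$, such that:

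(i) for each $k$, $(p_i,A_i)_{i\le k}$ restricts to a flag over $O_k$;

(ii) for each $x$, the ranges of those $p_i(x)$ for which $x\in A_i^\circ$ have dense union in $M_x$;

(iii) a family of isometries $\phi_x\colon M_x\to N_x$, defined on a subset of $X$, is continuous at $x_0$ if $\phi p_i$ is continuous at $x_0$ whenever $x_0\in A_i^\circ$.

\noindent Consequently, compatible embeddings $v_i$ of all the $p_i$ in a module $N$ determine an embedding $\phi\colon M\to N$ with $\phi p_i=v_i$.
\end{lemma}

\begin{proof}
Let $a$ define $M$, and let $\lambda_1\ge\lambda_2\ge\cdots$ be its eigenvalue functions, which are continuous. Put $A_0=X$, $p_0=0$, and
\[
A_i=\{x\in O_i\mid\lambda_{i+1}(x)\le(1-2^{-i})\lambda_i(x)\}\qquad(i\geq1).
\]
Let $p_i$ be the spectral projection of the $i$ largest eigenvalues. Then (i) holds. If $m(x)=i<\infty$, then $x\in A_i^\circ$. If $m(x)=\infty$, then the defining inequality is strict for infinitely many $i$, because $\lambda_i(x)\to0$ and $\prod_i(1-2^{-i})>0$. This gives (ii). Given a section $\xi$ and $\eps>0$, choose $i$ with $x_0\in A_i^\circ$ and $\|\xi-p_i\xi\|<\eps$ at $x_0$. Then $\|\phi\xi-\phi p_i\xi\|<\eps$ near $x_0$, which gives (iii).
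\end{proof}

\subsection{Extension and uniqueness lemmas}
Say that a field $N$ \emph{has room for rank $k$} on a locally closed set $S$ if the following hold: $n\ge k$ on $S$;
\[
\dim\big(S\cap\{n=j\}\big)\le 2(j-k)+1\qquad\text{for }k\le j<\infty;
\]
and either $\dim S<\infty$ or $n$ is finite on $S$. This is so if $\dim S<\infty$ and $n\ge k+(\dim S-1)/2$ on $S$, which is the only case needed outside Theorem \ref{exact}.

\begin{lemma}\label{bundle}
Let $p$ be a continuous rank $k$ projection on $Z$, let $Y\subseteq Z$ be closed, and let $N$ be a field with room for rank $k$ on $Z\setminus Y$. Then every embedding of $p$ in $N$ over $Y$ extends to $Z$.
\end{lemma}

\begin{proof}
We use Michael's finite dimensional selection theorem \cite[Theorem 1.2]{MichaelII}. It says that, over a paracompact space of dimension at most $e+1$, continuous selections extend from closed subsets for any lower semicontinuous, equi-$LC^e$ family of nonempty, closed, $e$-connected subsets of a complete metric space.

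The set $\Phi(x)=\{v\in\K\mid v^*v=p(x),\ vH\subseteq N_x\}$ is a Stiefel manifold. It is $2(n(x)-k)$-connected, and weakly contractible if $n(x)=\infty$. The family $\Phi$ is lower semicontinuous by \eqref{nbhd}. For $\eps<1/2$, the polar parts of line segments contract any $\eps$-ball of $\Phi(x)$ inside the concentric $2\eps$-ball, so $\Phi$ is equi-$LC^e$ for all $e$.

Put $Y_{-1}=Y$, and suppose that the embedding has been extended to a closed set $Y_{j-1}\supseteq Y\cup\{n\le j-1\}$. Extend it to a closed neighbourhood $Y'$ of $Y_{j-1}$. The closed set $C=\{n\le j\}\setminus (Y')^\circ$ lies in $\{n=j\}\setminus Y$, so Michael's theorem extends the embedding from $C\cap Y'$ to $C$. Put $Y_j=Y'\cup C$. If $n$ is finite off $Y$, the interiors of the $Y_j$ cover $Z$ and we are done. If $\dim(Z\setminus Y)<\infty$, then once $j\ge k+\dim(Z\setminus Y)$ we finish by taking $C=Z\setminus(Y')^\circ$ instead.
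\end{proof}

The induction in the next proof is taken from the proof of \cite[Theorem 3.2]{RT}.

\begin{lemma}\label{extension}
Let $(p_i,A_i)_{i\le k}$ be a flag over $Z$, let $Y\subseteq Z$ be closed, and let $N$ have room for rank $k$ on $A_k\setminus Y$. Let $(v_i)_{i<k}$ be an embedding of $(p_i,A_i)_{i<k}$ in $N$. Then every embedding $v_k$ of $p_k$ over $A_k\cap Y$ that is compatible with $(v_i)_{i<k}$ extends to a compatible embedding over $A_k$.
\end{lemma}

\begin{proof}
For $i=k-1,\dots,0$ in turn, suppose that $v_k$ is defined and compatible on $C=A_k\cap(Y\cup\bigcup_{i<l<k}A_l)$, and put $D=A_k\cap A_i$. Over $C\cap D$, the map $v_k-v_i$ embeds $p_k-p_i$ in the field $(1-v_iv_i^*)N$. This field has room for rank $k-i$ on $D\setminus C$. By Lemma \ref{bundle}, $v_k-v_i$ extends to an embedding $w$ over $D$. Put $v_k=v_i+w$ on $D$. It is compatible with $v_i$, and hence with $v_l$ for $l<i$. For $i<l<k$ we have $D\cap A_l\subseteq C$, so there is nothing new to check.
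\end{proof}

It is important in the following lemma that the unitary is defined on all of $Z$, although the embeddings are given only over $W$.

\begin{lemma}\label{uniqueness}
Let $\dim Z\le d$, let $Y\subseteq W\subseteq Z$ be closed, and let $N$ be a field over $Z$ with $n\ge k+d/2$ on $W\setminus Y$. Let $(v_i)$ and $(v_i')$ be embeddings in $N|_W$ of a flag $(p_i,A_i)_{i\le k}$ over $W$, and suppose that they agree over $Y$. Then there is a unitary $u$ of $N$ such that $u=1$ on $Y$ and $uv_i=v_i'$ on $A_i$ for all $i$.
\end{lemma}

\begin{proof}
Put $\eps=1/(4k+4)$.

\emph{Step 1.} Suppose that $\|v_i-v_i'\|\le\eps$ for all $i$. Let $Y'\subseteq Z$ be any closed set such that the two embeddings agree over $Y'\cap W$. We find $u$ with $u=1$ on $Y'$. Since $p_0=0$, we may replace $A_0$ by $Z$.

We construct a continuous map $g$ on $Z$ with $g(x)-1\in\K(N_x)$, $\|g-1\|<1$, $g=1$ on $Y'$, and
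\begin{equation}\label{conditions}
gv_l=v_l',\qquad g^*v_l'=v_l\qquad\text{on $A_l$, for all $l$.}
\end{equation}
Start with $g=1$ on $Y'$. For $i=k,\dots,0$ in turn, suppose that $g$ is defined on $C=Y'\cup\bigcup_{l>i}A_l$, satisfies \eqref{conditions} at the points of $C$, and has $\|g-1\|\le c$. Extend $g|_{C\cap A_i}$ to a continuous $h$ on $A_i$ with $h(x)-1\in\K(N_x)$ and $\|h-1\|\le c$. With $e=v_iv_i^*$ and $f=v_i'v_i'^*$, define on $A_i$
\begin{equation}\label{correction}
g=v_i'v_i^*+(1-f)h(1-e).
\end{equation}
On $C\cap A_i$ we have $he=fh=v_i'v_i^*$, so this agrees with the earlier definition. It satisfies \eqref{conditions} for $l=i$, and so for $l<i$ on multiplying by $p_l$. Moreover,
\[
g-1=(v_i'-v_i)v_i^*+(1-f)(h-1)(1-e)+(e-f)(1-e)
\]
has norm at most $c+3\eps$. At the end, $\|g-1\|\le3(k+1)\eps<1$. Since $g^*gv_i=v_i$, the unitary $u=g(g^*g)^{-1/2}$ has the required properties.

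\emph{Step 2.} In general, pull the flag and the field back to $W\times[0,1]$, which has dimension at most $d+1$. Apply Lemma \ref{extension} $k$ times, with the closed set $(Y\times[0,1])\cup(W\times\{0,1\})$. This gives a homotopy $(v_i^t)$ of embeddings of the flag, from $(v_i)$ to $(v_i')$, which is constant over $Y$. By uniform continuity on compact sets and a partition of unity, there is a continuous $\kappa\colon Z\to(0,1]$ such that $\|v_i^s(x)-v_i^t(x)\|\le\eps$ whenever $|s-t|\le\kappa(x)$. Put $t_l(x)=\min(1,l\kappa(x))$ for $l\ge0$. Step 1 gives a unitary $u_l$ of $N$ that carries $v_i^{t_l(x)}(x)$ to $v_i^{t_{l+1}(x)}(x)$ and equals $1$ on $Y\cup\{l\kappa\ge1\}$. The product $u=\cdots u_2u_1u_0$ is locally finite, and it is the required unitary.
\end{proof}

\section{Embedding without a gap in dimension}\label{sec-embedding}

From now on $d$ is a positive integer, and the windows are given by \eqref{windows}.

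\begin{thm}\label{embedding}
Let $\dim X\le d$, let $Y\subseteq X$ be closed, and let $M$ and $N$ be countably generated Hilbert $C_0(X)$-modules. An embedding $M|_Y\to N|_Y$ extends to an embedding $M\to N$ if and only if it extends to a family of isometries
\[
\phi_x\colon M_x\to N_x,\qquad x\in Y\cup\bigcup_{i\ge1}W_i,
\]
whose restriction to each window $W_i$ is continuous.
\end{thm}

\begin{proof}
Necessity is clear. For sufficiency, take $O_i$, $A_i$ and $p_i$ from Lemma \ref{exhaustion}, and put
\[
W_i'=W_i\cup(Y\cap O_i)=O_i\cap\big(Y\cup\{n<i+d/2\}\big).
\]
Both $W_i$ and $Y\cap O_i$ are closed in $O_i$. Hence $W_i'$ is closed in $O_i$, and $\phi$ is continuous on it. Note also that $W_i'\cap O_{i+1}\subseteq W_{i+1}'$, and that
\begin{equation}\label{outside}
n\ge i+d/2\quad\text{on }O_i\setminus W_i'.
\end{equation}

We construct compatible embeddings $v_i$ of $p_i$ in $N$, correcting $\phi$ as we go. At the beginning of stage $i\ge1$ we will have $v_0,\dots,v_{i-1}$, and a family of isometries $\phi^{(i)}$ on $\bigcup_{j\ge i}W_j'$, such that:
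\begin{enumerate}
\item[(a)] $\phi^{(i)}$ is continuous on $W_j'$ for every $j\ge i$;
\item[(b)] $\phi^{(i)}=\phi$ on $Y\cap O_i$;
\item[(c)] $\phi^{(i)}p_l=v_l$ on $W_i'\cap A_l$ for $l<i$.
\end{enumerate}
Begin with $v_0=0$ and $\phi^{(1)}=\phi$.

At stage $i$, the embedding $\phi^{(i)}p_i$ over $W_i'\cap A_i$ is compatible with $v_0,\dots,v_{i-1}$, by (c). By \eqref{outside} and Lemma \ref{extension}, applied over $O_i$, it extends to a compatible embedding $v_i$ over $A_i$.

Over the next set $W_{i+1}'$ we now have two embeddings of the flag $(p_l,A_l)_{l\le i}$, namely $(\phi^{(i)}p_l)_{l\le i}$ and $(v_l)_{l\le i}$. They agree over $W_i'\cap O_{i+1}$, and \eqref{outside} holds off this set. Lemma \ref{uniqueness}, with $Z=O_{i+1}$, gives a unitary $u$ of $N|_{O_{i+1}}$ such that
\[
u=1\ \text{ on }W_i'\cap O_{i+1},\qquad u\phi^{(i)}p_l=v_l\ \text{ on }W_{i+1}'\cap A_l\quad(l\le i).
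\]
Put $\phi^{(i+1)}=u\phi^{(i)}$. Every $W_j'$ with $j\ge i+1$ lies in $O_{i+1}$, where $u$ is continuous, so (a) holds for $i+1$. The displayed equations give (b) and (c).

By Lemma \ref{exhaustion}, the $v_i$ determine an embedding of $M$ in $N$. It agrees with $\phi$ over $Y$, since $v_i=\phi p_i$ on $Y\cap A_i$ for every $i$.
\end{proof}

If distinct values of $m$ differ by at least $d/2$, and the same is true of $n$, and $m\le n$, then each window lies in a single stratum. This recovers the large gaps case of \cite[Theorem 4.4(i)]{RT}. If instead $n\ge m+(d-1)/2$ off $Y$, then $W_i\setminus Y\subseteq\{m=i\}$. These sets are disjoint, and Lemma \ref{bundle} provides $\phi$ on $W_i\cap\{m=i\}$. This recovers \cite[Theorem 3.2]{RT}. For the first gap not covered by that theorem we obtain the following.

\begin{cor}
Let $k\ge0$, $\dim X\le2k+2$ and $n\ge m+k$. Then $M$ embeds in $N$ if and only if, for every $i\ge1$, the Chern class $c_{k+1}$ of the virtual bundle $N|_{R_{i,i+k}}-M|_{R_{i,i+k}}$ vanishes.
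\end{cor}

\begin{proof}
For $d=2k+2$, the windows are the disjoint sets $R_{i,i+k}$. Over each of them, embeddings are sections of a bundle of $2k$-connected Stiefel manifolds. The only obstruction to a section is the primary one, which is the stated Chern class.
\end{proof}

Next we characterize the pairs for which no condition on the embedding over $Y$ is needed. The proof of necessity uses standard arguments from extension theory (cf.\ \cite{Dranishnikov}). The description of dimension by maps into spheres was applied to Cuntz comparison in \cite{Phillips}.

\begin{thm}\label{exact}
Let $M$ and $N$ be countably generated Hilbert $C_0(X)$-modules. Suppose that either $X$ is finite dimensional or all fibres of $N$ are. The following are equivalent.

(i) For every closed $Y\subseteq X$, every embedding $M|_Y\to N|_Y$ extends to an embedding $M\to N$.

(ii) $m\le n$, and $\dim R_{ij}\le2(j-i)+1$ whenever $1\le i\le j<\infty$.
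\end{thm}

\begin{proof}
(ii)$\Rightarrow$(i): For $k\ge1$, the set $O_k\cap\{n=j\}$ is the union of the $\sigma$-compact sets $R_{ij}$ with $k\le i\le j$. By the countable sum theorem, its dimension is at most $2(j-k)+1$. So $N$ has room for rank $k$ on $O_k$. Given an embedding $\phi$ over $Y$, use Lemma \ref{extension} over $O_k$ to extend $\phi p_k$, for $k=1,2,\dots$ in turn. Then apply Lemma \ref{exhaustion}.

(i)$\Rightarrow$(ii): Taking $Y=\varnothing$ gives $m\le n$. Put $c=2(j-i)+1$. It suffices to show that $\dim K\le c$ for every compact $K\subseteq R_{ij}$ over which $M$ and $N$ are trivial. Call a finite complex $L$ \emph{good} if every map from a closed subset of $K$ to $L$ extends to $K$. Thus $S^e$ is good if and only if $\dim K\le e$. By (i), the Stiefel manifold $V$ of isometries $\C^i\to\C^j$ is good.

By Borsuk's homotopy extension theorem, a homotopy retract of a good complex is good. The suspension of a good complex $L$ is also good: extend the suspension coordinate to $K$, then extend the map into $L$ over the middle level set, and finally extend into the two cones, which are absolute retracts.

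The manifold $V$ is a regular level set of $t\mapsto t^*t$ in $\mathbb R^{2ij}$, so it has trivial normal bundle. The Pontryagin--Thom collapse therefore exhibits $S^{2ij}$ as a homotopy retract of an iterated suspension of $V$. Hence $e=\dim K$ is finite.

Suppose that $e>c$. The complex $V$ is obtained from $S^c$ by attaching cells of dimension at least $c+2$ \cite[Chapter IV]{SE}. So its $(e-1-c)$-fold reduced suspension $L$ is a good complex whose $e$-skeleton is $S^{e-1}$. A map from a closed subset of $K$ to $S^{e-1}$ extends to a map $K\to L$. Since $\dim K\le e$, the extension can be pushed off the cells of dimension greater than $e$ without changing its values in $S^{e-1}$. Thus $S^{e-1}$ is good, contradicting $\dim K=e$.
\end{proof}

\section{Isomorphism and infinite dimensional fibres}\label{sec-iso}

If $m=n$, an embedding is onto in each finite dimensional fibre, but it need not be onto in the other fibres. The following proposition corrects this.

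\begin{prop}\label{submodule}
Let $\dim X\le d$, and let $M\subseteq N$ be countably generated Hilbert $C_0(X)$-modules with $m=n$. Let $Y$ be a closed set on which $M_x=N_x$. Then there is an isomorphism $M\to N$ that is the identity over $Y$.
\end{prop}

\begin{proof}
\textbf{Claim.} Given finite sets $\mathcal F\subseteq M$ and $\mathcal G\subseteq N$, and $\eps>0$, there is a unitary $u$ of $N$, equal to $1$ on $Y$, such that $\|u\xi-\xi\|\le\eps$ for $\xi\in\mathcal F$ and $\operatorname{dist}(u\eta,M)<\eps$ for $\eta\in\mathcal G$.

Let $a$ and $b$ define $M$ and $N$, with $\|b\|\le1$. Since $aC_0(X,H)$ is dense in $M$, there is $\tau>0$ such that
\[
\sup_x\|\chi_{[0,3\tau]}(a(x))\xi(x)\|\le\eps/2\qquad(\xi\in\mathcal F).
\]
Put $c=a+(\tau-a)_+^{1/2}\,b\,(\tau-a)_+^{1/2}$. Pointwise, $\ker c=\ker a\cap\ker b=\ker b$, so $c$ also defines $N$. The spectral subspace of $a$ for $(\tau,\infty)$ reduces $c$. On it we have $c=a$, and on its complement $c\le\tau$. Therefore
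\begin{equation}\label{spectral}
\chi_{(s,\infty)}(c)=\chi_{(s,\infty)}(a)\qquad(s\ge\tau).
\end{equation}
Choose $\sigma\in(0,\tau]$ with $\sup_x\|\chi_{[0,2\sigma]}(c(x))\eta(x)\|\le\eps/2$ for $\eta\in\mathcal G$. Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalue functions of $c$. By Dini's theorem there is $k$ with $\mu_k<\sigma$ everywhere. Put $B_0=X$ and $B_i=\{\mu_i-\mu_{i+1}\ge\sigma/k\}$ for $1\le i\le k$. On $B_i$, let $q_i$ be the spectral projection of the $i$ largest eigenvalues of $c$. This is a flag over $X$. For $x\in X$ and $s\ge\sigma$, the interval $(s,s+\sigma)$ has an open subinterval of length $\sigma/k$ containing no eigenvalue of $c(x)$. So there is $i\le k$ such that
\begin{equation}\label{between}
x\in B_i\quad\text{and}\quad\chi_{(s+\sigma,\infty)}(c(x))\le q_i(x)\le\chi_{(s,\infty)}(c(x)).
\end{equation}

Put $Y'=Y\cup\{n\le k+d\}$ and $Y_i=Y'\cup\{\mu_i\ge2\tau\}$ for $i\ge1$. These closed sets decrease with $i$. On $B_i\cap Y_i$ the range of $q_i$ lies in $M$, by \eqref{spectral} and because $M_x=N_x$ on $Y'$. Off $Y'$ we have $m>k+d$. Applying Lemma \ref{extension} with the closed sets $Y_1,\dots,Y_k$ in turn, we obtain an embedding $(v_i)$ of the flag in $M$ with $v_i=q_i$ on $B_i\cap Y_i$. By Lemma \ref{uniqueness}, there is a unitary $u$ of $N$ with $u=1$ on $Y'$ and $uq_i=v_i$ for all $i$.

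Fix $x$. With $s=2\tau$ in \eqref{between}, we have $i=0$ or $x\in Y_i$, so $u(x)$ fixes the range of $q_i(x)$ pointwise. Hence
\[
\|u\xi(x)-\xi(x)\|\le2\|(1-q_i(x))\xi(x)\|\le\eps\qquad(\xi\in\mathcal F).
\]
With $s=\sigma$, we find that $u\eta(x)$ is within $\eps/2$ of $v_i(x)\eta(x)\in M_x$ for $\eta\in\mathcal G$. A partition of unity now gives $\operatorname{dist}(u\eta,M)<\eps$, which proves the claim.

We finish with a one-sided version of Elliott's intertwining argument. Let $(\xi_j)$ and $(\eta_j)$ generate $M$ and $N$, and put $U_0=1$. Given a unitary $U_{l-1}$ of $N$, use the claim to choose $u_l$, and vectors $\zeta_{j,l}\in M$ for $j\le l$, such that
\[
\|u_lU_{l-1}^*\eta_j-\zeta_{j,l}\|\le2^{-l},
\]
and such that $u_l$ moves $\xi_1,\dots,\xi_l$ and all $\zeta_{j,l'}$ with $l'<l$ by at most $2^{-l}$. Put $U_l=U_{l-1}u_l^*$. The restrictions $U_l|_M$ converge pointwise to an embedding $U\colon M\to N$ that is the identity over $Y$. Since $\|\eta_j-U\zeta_{j,l}\|\le2^{1-l}$ for $l\ge j$, it is onto.
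\end{proof}

Combining this with Theorem \ref{embedding}, we get the criterion for isomorphism.

\begin{thm}\label{isomorphism}
Let $\dim X\le d$, let $Y\subseteq X$ be closed, and let $M$ and $N$ be countably generated Hilbert $C_0(X)$-modules with $m=n$. An isomorphism $M|_Y\to N|_Y$ extends to an isomorphism $M\to N$ if and only if it extends to a family of unitaries over $Y\cup\bigcup_iW_i$ that is continuous on each window.\qed
\end{thm}

\begin{cor}\label{dupre}
Let $M$ and $N$ be countably generated Hilbert $C_0(X)$-modules, with $X$ finite dimensional.

(i) (Dupr\'e's conjecture.) If $M$ and $N$ have finite dimensional fibres on the same set $F$, and are isomorphic as fields over $F$, then $M\cong N$.

(ii) If each of $M$ and $N$ embeds in the other, then $M\cong N$.
\end{cor}

\begin{proof}
In both cases $m=n$. For (i), note that the windows lie in $F$. For (ii), apply Proposition \ref{submodule}.
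\end{proof}

Part (ii) fails for Hilbert modules over general stably finite C$^*$-algebras \cite[Section 4]{BC}.

We now describe which data on the windows occur. Call $r\colon X\to\{0,1,\dots,\infty\}$ a \emph{dimension function} if every set $O_i=\{r\ge i\}$ is open and $\sigma$-compact. Put $R_i=\{r=i\}$ and $W_i=\{i\le r<i+d/2\}$. Let $X_r$ be the set $\{1\le r<\infty\}$, with the topology in which a set is open when it meets every $W_i$ in a relatively open set. A field over $X_r$ is then a family of subspaces that is a field over each window. Two such fields are isomorphic if there is a family of unitaries between them that is continuous on each window.

\begin{thm}\label{realization}
Let $\dim X\le d$ and let $r$ be a dimension function. Restriction is a bijection from the isomorphism classes of countably generated Hilbert $C_0(X)$-modules with fibre dimension $r$ to the isomorphism classes of fields over $X_r$ with fibre dimension $r$.
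\end{thm}

\begin{proof}
Injectivity is Theorem \ref{isomorphism}. Let $E$ be a field over $X_r$ with fibre dimension $r$, and put $E_x=0$ on $R_0$.

\emph{Step 1.} We construct nested rank $i$ projections $p_i$ on closed neighbourhoods $A_i$ of $R_i$ in $O_i$, replacing $E$ by isomorphic fields as we go. Put $A_0=X$ and $p_0=0$. At the beginning of stage $i\geq1$, assume that $p_l$ has range in $E$ over $A_l\cap W_i$ for all $l<i$.

Let $\tilde E$ be the field over $O_i$ that equals $E$ on the closed set $W_i$ and $H$ elsewhere. On $R_i$, let $h$ be the projection onto $E$. For $l=i-1,\dots,0$ in turn, extend $h$ over $A_l\cap O_i$ as a continuous self-adjoint element of $\K(\tilde E_x)$, and then replace it there by $p_l+(1-p_l)h(1-p_l)$. This does not alter the values already chosen. We obtain $h$ on $O_i$ with $hp_l=p_l$ for all $l<i$. On a small closed neighbourhood $A_i$ of $R_i$ in $O_i$, the projection $p_i=\chi_{(1/2,\infty)}(h)$ is continuous of rank $i$. It dominates the $p_l$, and it has range in $E$ over $A_i\cap W_i$.

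By Lemma \ref{extension}, the inclusion of the flag $(p_l)_{l\le i}$ in $E$ over $W_i\cap O_{i+1}$ extends to an embedding $(v_l)$ in $E$ over $W_{i+1}$. Lemma \ref{uniqueness}, for the constant field $H$, gives a unitary $u$ on $O_{i+1}$ with $u=1$ on $W_i\cap O_{i+1}$ and $uv_l=p_l$ over $W_{i+1}$. Extend $u$ by $1$ off $O_{i+1}$. Then $u=1$ on $W_j$ for $j\le i$, and $u$ is continuous on $W_j$ for $j>i$. Replacing $E$ by $uE$ completes stage $i$.

Each window is affected at only finitely many stages. So the final family, still denoted by $E$, is isomorphic to the original one over $X_r$. It equals the range of $p_i$ on $R_i$, and hence contains the range of $p_i$ on $A_i\cap\{r<\infty\}$. In particular, $E$ is now a field over $\{r<\infty\}$ in the topology inherited from $X$.

\emph{Step 2.} Let $b>d$ be an integer and put $c=2b+d$. Consider the field over $O_b$ that equals $E$ where $r\le c$ and $H$ elsewhere. By Lemma \ref{bundle}, it has orthonormal sections $\xi_1,\dots,\xi_{b-d}$. Choose a strictly positive $f\in C_0(O_b)$, and functions $f_i\in C_0(X)^+$ with $R_i\subseteq\{f_i>0\}\subseteq A_i$. Let $M^b$ be the module generated by the sections $f\xi_l$ and the ranges of $f_1p_1,\dots,f_bp_b$. Its fibres have dimension at most $2b$ everywhere, and at least $b-d$ on $O_b$. They equal $E_x$ where $r\le b$, and lie in $E_x$ where $r\le c$.

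Let $b'=c+d$. On $\{r\le c\}$ we have $M^b_x\subseteq E_x=M^{b'}_x$. Elsewhere, $\dim M^{b'}_x\ge c\ge\dim M^b_x+d$. By Theorem \ref{embedding}, the inclusion over $\{r\le c\}$ extends to an embedding $M^b\to M^{b'}$. Iterate this, and let $M$ be the inductive limit. Its fibres are infinite dimensional where $r=\infty$. The identifications $M^b=E$ over the sets $\{r\le b\}$ are respected by the connecting maps, so they give an isomorphism of $M$ with $E$ over $X_r$.
\end{proof}

\section{Spaces of dimension at most four}\label{sec-four}

In this section $\dim X\le d=4$ and $m\le n$, so that
\[
W_i=R_{ii}\cup R_{i,i+1}\cup R_{i+1,i+1}.
\]
Only consecutive windows meet, and $W_i\cap W_{i+1}=R_{i+1,i+1}$ is open in $W_i$ and closed in $W_{i+1}$. Let $\Sigma=\bigcup_iW_i$, where a set is open when it meets each window in a relatively open set. If $m=n=r$, then $\Sigma=X_r$. The space $\Sigma$ is a Hausdorff quotient of the locally compact, $\sigma$-compact space $\coprod_i W_i$. It is therefore a $k_\omega$-space, and in particular paracompact \cite{FT}. By the countable sum theorem, its covering dimension is at most $\dim X$.

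Let $G$ be the group of unitaries $g$ of $H$ such that $g-1$ is of trace class and $\det g=1$, with the trace norm topology. The inclusion $SU(\infty)\to G$ is a homotopy equivalence \cite{Palais}. We regard $SU(N_x)$ as a subgroup of $G$. We use two standard facts of obstruction theory (see \cite{Morita} for the passage from polyhedra to paracompact spaces).
\begin{enumerate}
\item[(O1)] A principal $G$-bundle over a paracompact space $B$, with a given section over a closed set $A$, has a Chern class $c_2\in\cH^4(B,A)$, which is additive under block sums. If $\dim B\le4$, then $c_2$ is a bijection on isomorphism classes. (The space $BG$ is $3$-connected, with $\pi_4=\Z$.)
\item[(O2)] For a locally trivial bundle over $Z$ whose fibre is a metrizable Banach manifold, a section over a closed set extends to a neighbourhood. It extends to $Z$ if $\dim Z\le4$ and the fibre is $3$-connected.
\end{enumerate}

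\subsection{The obstruction to embedding}
An \emph{orientation} $\delta$ of $(M,N)$ is a choice of isometric isomorphisms of line bundles
\[
\det M|_{R_{ii}}\to\det N|_{R_{ii}},\qquad1\le i<\infty.
\]
One exists if and only if $c_1(M|_{R_{ii}})=c_1(N|_{R_{ii}})$ for all $i$. Given $\delta$ and $x\in\Sigma$, let $T_x$ be the set of all isometries $M_x\to N_x$ if $n(x)=m(x)+1$, and the set of those with determinant $\delta_x$ if $n(x)=m(x)$. In both cases $SU(N_x)$ acts freely and transitively on $T_x$. By a section of $T$ we mean a family $\phi_x\in T_x$ that is continuous on each window.

\begin{lemma}\label{torsor}
(i) A section of $T$ over a $\sigma$-compact open subset $U$ of $R_{ii}$ extends to a $\sigma$-compact open subset of $W_i$ that meets $R_{ii}$ in $U$.

(ii) Every point of $\Sigma$ has a neighbourhood in $\Sigma$ over which $T$ has a section.

(iii) If $\phi$ and $\psi$ are sections of $T$ over a subset of a window, and $g(x)\in SU(N_x)$ is defined by $g\psi=\phi$, then $g$ is a continuous map into $G$.
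\end{lemma}

\begin{proof}
Take $p_i$ and $A_i$ from Lemma \ref{exhaustion}. Let $v$ be an embedding of $p_i$ in $N$ over an open subset of $W_i\cap A_i^\circ$, with determinant $\delta$ at points of $R_{ii}$. Then $v=\phi p_i$ for a unique section $\phi$ of $T$. Indeed, on the open set $R_{i+1,i+1}$ the determinant specifies the one missing column of $\phi$ continuously. At the other points $\phi=v$, and $\phi$ is continuous there by Lemma \ref{exhaustion}(iii).

(i) Choose a $\sigma$-compact open subset of $W_i\cap A_i^\circ$ that meets $R_{ii}$ in $U$. Apply \eqref{nbhd} in this set, and then the preceding paragraph.

(ii) The point lies in $R_{11}$ or in some $W_i\setminus R_{ii}$. It has a $\sigma$-compact open neighbourhood in that set over which $T$ has a section. This is clear at points where $m=n$, and follows from the first paragraph at the others. Extend this section into the higher windows, one after another, using (i). The union of the resulting domains is open in $\Sigma$.

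(iii) On $W_i$ the rank of $g-1$ is at most $i+1$, so it suffices to prove norm continuity. This is clear on $R_{i+1,i+1}$. Let $m(x_0)=i$, and put $v=\psi p_i$ and $v'=\phi p_i$. Choose a continuous $h$ with $h(x)-1\in\K(N_x)$ and $h(x_0)=g(x_0)$. As in \eqref{correction}, the polar part $u$ of $v'v^*+(1-v'v'^*)h(1-vv^*)$ is a unitary of $N$ near $x_0$, with $uv=v'$ and $u(x_0)=g(x_0)$. The unitary $u^*g$ is the identity on the range of $v$ and on $N_x^\perp$, which together have codimension at most one. Hence $\|g-u\|=|\det u-1|$, and this tends to $0$ at $x_0$.
\end{proof}

By the lemma, the local sections of $T$ define a principal $G$-bundle $P$ over $\Sigma$, with fibres $P_x=G\times_{SU(N_x)}T_x\supseteq T_x$. The sections of $T$ are the sections of $P$ with values in $T$. Over the closed set $R_{11}$, each $T_x$ is a single point, so $P$ has a distinguished section there. Define
\[
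c_2(M,N,\delta):=c_2(P)\in\cH^4(\Sigma,R_{11}).
\]

\begin{thm}\label{four-embedding}
Let $\dim X\le4$, and let $M$ and $N$ be countably generated Hilbert $C_0(X)$-modules. Then $M$ embeds in $N$ if and only if $m\le n$ and there is an orientation $\delta$ with $c_2(M,N,\delta)=0$.
\end{thm}

\begin{proof}
An embedding $\phi$ is a section of $T$ for the orientation $\delta=\det\phi$, so the class vanishes.

Conversely, suppose that the class vanishes. By (O1) we may identify $P$ with $\Sigma\times G$ in such a way that $T_x=\{1\}$ on $R_{11}$. Let $\Pi_x$ be the space of paths in $G$ from $1$ to a point of $T_x$. We construct a section of $\Pi$, continuous on each window, starting with the constant paths over $R_{11}$.

Suppose that the section is given over $R_{ii}$. By Lemma \ref{torsor}(i), its endpoints extend to a section of $T$ over a closed neighbourhood $B$ of $R_{ii}$ in $W_i$. We now have a map from $(R_{ii}\times[0,1])\cup(B\times\{0,1\})$ to $G$. By (O2), after shrinking $B$, it extends to $B\times[0,1]$. This is a section of $\Pi$ over $B$.

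Over $W_i\setminus R_{ii}$, the field $N$ is a vector bundle of rank $i+1$. So locally $T_x=k(x)\,SU(i+1)\,k'(x)$, where $k$ and $k'$ are null-homotopic maps into $G$. Multiplying paths by the null-homotopies shows that $\Pi$ is locally trivial there. Its fibre is the homotopy fibre of $SU(i+1)\to G$, which is $(2i+1)$-connected, and hence $3$-connected. By (O2) the section extends from $B\setminus R_{ii}$ to $W_i\setminus R_{ii}$. It is now defined and continuous on $W_i\supseteq R_{i+1,i+1}$, and we may continue.

The endpoints of the paths form a section of $T$ over $\Sigma$. By Theorem \ref{embedding}, $M$ embeds in $N$.
\end{proof}

If $\dim X\le3$, then $\cH^4(\Sigma,R_{11})=0$ and we recover the remaining case of \cite[Theorem 4.4(i)]{RT}. The theorem also decides Cuntz comparison for $\dim X\le4$, because the module defined by $a$ is Cuntz below $N$ exactly when the modules defined by $(a-\eps)_+$ embed in $N$ for all $\eps>0$.

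\subsection{Classification}
Fix a dimension function $r$.

\begin{lemma}\label{additive}
Let $M'$, $M$ and $N$ have fibre dimension $r$, and let $\delta'$ and $\delta$ be orientations of $(M',M)$ and $(M,N)$. Then
\[
c_2(M',N,\delta\delta')=c_2(M',M,\delta')+c_2(M,N,\delta).
\]
\end{lemma}

\begin{proof}
Over an open cover of $X_r$, choose local isomorphisms $\psi_\alpha\colon M'\to M$ and $\phi_\alpha\colon M\to N$ with determinants $\delta'$ and $\delta$. Let $\rho_t$ be the rotation of $M\oplus M$ through the angle $t$, and put $\Theta_\alpha^t=(\phi_\alpha\oplus1)\rho_t(\psi_\alpha\oplus1)$. Then
\[
\Theta_\alpha^t(\Theta_\beta^t)^*=\big[(\phi_\alpha\oplus1)\rho_t\big](\psi_\alpha\psi_\beta^*\oplus1)\big[(\phi_\alpha\oplus1)\rho_t\big]^*(\phi_\alpha\phi_\beta^*\oplus1).
\]
Extended by the identity to $H\oplus H$, this is a continuous $G$-valued cocycle over $X_r\times[0,\pi/2]$, equal to $1$ over $R_1$. At $t=0$ it is $(\phi_\alpha\psi_\alpha)(\phi_\beta\psi_\beta)^*\oplus1$. At $t=\pi/2$ it is $\phi_\alpha\phi_\beta^*\oplus\psi_\alpha\psi_\beta^*$. Now use (O1).
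\end{proof}

An orientation of $(N,N)$ is a sequence $\theta$ of maps $R_i\to\mathbb T$. The class $c_2(N,N,\theta)$ depends only on their homotopy classes, since the bundle $P$ can equally well be constructed over $X_r\times[0,1]$. By Lemma \ref{additive} we obtain a homomorphism
\[
\partial_N\colon\prod_{1\le i<\infty}\cH^1(R_i)\to\cH^4(X_r,R_1),\qquad[\theta]\mapsto c_2(N,N,\theta).
\]

\begin{thm}\label{four-classification}
Let $\dim X\le4$, let $r$ be a dimension function, and let $\ell_i\in\cH^2(R_i)$ for $1\le i<\infty$.

(i) There is a countably generated Hilbert $C_0(X)$-module $N$ with fibre dimension $r$ and $c_1(N|_{R_i})=\ell_i$ for all $i$.

(ii) For any such $N$, the map $M\mapsto c_2(M,N,\delta)$ induces a bijection from the isomorphism classes of all such modules onto $\cH^4(X_r,R_1)/\operatorname{im}\partial_N$.
\end{thm}

\begin{proof}
(i) By Theorem \ref{realization}, it suffices to construct a field over $X_r$. Let $L_i$ be a line bundle over $R_i$ with class $\ell_i$. Over $R_1$, take a copy of $L_1$ inside the constant field $H$. Given the field over $R_i$, extend it to a rank $i$ subbundle $V$ of $H$ over a closed neighbourhood $B$ of $R_i$ in $W_i$. Over the closed subset $B\setminus R_i$ of $R_{i+1}$, the bundle $V\oplus(L_{i+1}\otimes\det V^*)$ has determinant $L_{i+1}$. The fibre $BSU(i+1)$ of $\det\colon BU(i+1)\to BU(1)$ is $3$-connected, so this bundle extends to a bundle over $R_{i+1}$ with determinant $L_{i+1}$. By Lemma \ref{extension}, the extension can be embedded in $H$ by a map that is the identity on $V$ over $B\setminus R_i$. This gives a field over $W_i$, and we continue inductively.

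(ii) Two orientations of $(M,N)$ differ by an orientation of $(N,N)$, so the map is well defined by Lemma \ref{additive}. If $M$ and $M'$ have the same image, we can choose orientations with $c_2(M,N,\delta)=c_2(M',N,\delta')$. Then $c_2(M',M,\delta^{-1}\delta')=0$. So $M'$ embeds in $M$ by Theorem \ref{four-embedding}, and $M'\cong M$ by Proposition \ref{submodule}.

For surjectivity, use (O1) to represent a given class by a principal $G$-bundle $P$ over $X_r$, with a section $s$ over $R_1$. We choose an $SU(N_x)$-orbit $T_x\subseteq P_x$ for each $x$, starting with $T_x=\{s(x)\}$ on $R_1$. Suppose that over $R_i$ we have a continuous section of the bundle of orbit spaces $SU(N_x)\backslash P_x$. Let $V$ be a rank $i$ subbundle of $N$ near $R_i$. By (O2), the section extends to a section of $SU(V_x)\backslash P_x$ over a closed neighbourhood $B$ of $R_i$ in $W_i$. Enlarge these orbits to $SU(N_x)$-orbits over $B\setminus R_i$. Since $SU(i+1)\backslash G$ is $4$-connected, (O2) extends this choice to $R_{i+1}$.

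The chosen $SU(V_x)$-orbits form a locally trivial bundle over $B$. So $T$ has the property in Lemma \ref{torsor}(i), and as in the proof of part (ii) of that lemma, it has sections $s_\alpha$ over the members of a countable open cover of $X_r$. Write $s_\alpha=g_{\alpha\beta}s_\beta$, with $g_{\alpha\beta}(x)\in SU(N_x)$, and let $(f_\alpha)$ be a subordinate partition of unity. The isometries
\[
\iota_\beta(x)\colon N_x\to\bigoplus_\alpha H\cong H,\qquad\xi\mapsto\big(f_\alpha(x)^{1/2}g_{\alpha\beta}(x)\xi\big)_\alpha,
\]
have a range $E_x$ that does not depend on $\beta$, and $E$ is a field over $X_r$. The local isomorphisms $\iota_\beta^*\colon E\to N$ have transition functions $g_{\alpha\beta}$, so they have a common determinant $\delta$. By Theorem \ref{realization}, $E$ comes from a module $M$, and $c_2(M,N,\delta)=c_2(P)$.
\end{proof}

\section{Further remarks}\label{remarks}

\subsection{The width of the windows}
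The next narrower choice of windows is
\[
W_i^-=\{m\ge i,\ n<i+d/2-1\}.
\]
For $d=1$ and $d=3$, and $m\le n$, these suffice to decide embedding, by \cite[Theorems 3.2 and 4.4]{RT}. For every other $d$, Theorems \ref{embedding} and \ref{isomorphism} become false with $W_i^-$ in place of $W_i$, even when $Y=\varnothing$ and $m=n$.

\begin{example}
Let $d=2k\ge2$ and $X=S^{2k}$. By Bott periodicity there is a rank $k$ bundle $V$ over $X$ with $c_k(V)\ne0$. Fix $x_0\in X$. Let $N$ consist of the sections of $V$ whose value at $x_0$ lies in a fixed line, and let $M=C(X)\oplus C_0(X\setminus\{x_0\})^{k-1}$. Each $W_i^-$ lies in $\{x_0\}$ or in its complement, and the modules are isomorphic over each of these two sets. But $M$ has a nowhere vanishing section and $N$ does not. So $M$ does not embed in $N$.
\end{example}

\begin{example}
Let $d=2k+1\ge5$. Since $\pi_{2k}(U(k))=\Z/k!$ and $\pi_{2k}(U(k+1))=0$ \cite{Bott}, there is a nontrivial rank $k$ bundle $V$ over $S^d$ such that $\C\oplus V$ is trivial. Let $U$ be a disjoint union of countably many copies of $S^d$, each carrying $V$, and let $X=U\cup\{\infty\}$ be its one-point compactification. Put
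\[
M=C(X)\oplus C_0(U)^k,\qquad N=C(X)\oplus\Gamma_0(U,V).
\]
Each $W_i^-$ lies in $\{\infty\}$ or in $U$, and the modules are isomorphic over each of these. An embedding $M\to N$ would send $1\oplus0$ to a unit section that is close to a scalar multiple of $1\oplus0$ near $\infty$. On a sphere close enough to $\infty$, the orthogonal complements of these two sections of $N$ would be isomorphic. One is trivial and the other is $V$, a contradiction.
\end{example}

\subsection{The remaining hypotheses}
The finite dimensionality of $X$ cannot be dropped from Corollary \ref{dupre}(i). Dixmier and Douady \cite{DD} constructed a nontrivial separable field over an infinite dimensional compact space with all fibres infinite dimensional.

It is also essential that the same family $\phi$ serve for all windows.

\begin{example}
Let $X=S^4$, with height function $h\colon X\to[-1,1]$, and let $-1<t_1<\dots<t_k<1$ with $k\ge2$. Let $V$ be an $SU(2)$ vector bundle with $c_2(V)\ne0$. Put
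\[
E=\bigoplus_{l=1}^kC_0(\{h>t_l\}),\qquad M=\Gamma(V)\oplus E,\qquad N=C(X)^2\oplus E.
\]
Then $M$ and $N$ are isomorphic over every proper subset of $X$, and in particular over every window. The interiors of the windows cover $X$, so $X_r=S^4$. Also $R_1=\varnothing$, and $\cH^1(R_i)=\cH^2(R_i)=0$ for all $i$. By Theorem \ref{four-classification}, the modules with this dimension function are classified by $\cH^4(S^4)=\Z$. Using local trivializations of $V$, together with the identity on $E$, we find that $c_2(M,N,\delta)=\pm c_2(V)$. Hence $M$ and $N$ are not isomorphic, and neither embeds in the other.
\end{example}

\end{document}
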